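\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\Ot}{\widetilde O}
\newcommand{\aut}{\operatorname{aut}}

\title{The $H$-free process via independent clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohman and Keevash proved that if $H$ is strictly $2$-balanced, then with high probability the $H$-free process on $n$ vertices ends with all degrees at least $cn^{1-(v_H-2)/(e_H-1)}(\log n)^{1/(e_H-1)}$. We give a short proof that uses no martingales and follows only one random variable per edge. We run the process inside a sparse random graph, in which the copies of $H$ are locally arranged almost as a tree. The edges around any given edge can then be driven by independent Poisson clocks, and the variable we follow is trapped between two binomials. A separate section gives a short proof of the Bohman--Keevash formulae for all trackable extension variables.
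\end{abstract}

\section{Introduction}

Random greedy algorithms are a rich source of constructions in extremal combinatorics. They are easy to describe, but each choice depends on all the earlier ones, and their analysis tends to be long. A central example is the \emph{$H$-free process}. Given an $H$-free graph on $[n]$, call a non-edge \emph{open} if it can be added without creating a copy of $H$, and \emph{closed} otherwise. The process starts with no edges and repeatedly \emph{accepts} a uniformly random open pair as a new edge, until none is left.

Throughout, $H$ is a fixed \emph{strictly $2$-balanced} graph. This means that $v_H,e_H\ge3$ and that, among subgraphs $K\subseteq H$ with $v_K\ge3$, the ratio $(e_K-1)/(v_K-2)$ is maximised only by $H$. After work of Erd\H{o}s, Suen and Winkler \cite{ESW} on triangles, more general $H$ were studied by Bollob\'as and Riordan \cite{BR} and by Osthus and Taraz \cite{OT}, the latter finding the final number of edges up to logarithmic factors. For regular $H$, Wolfovitz \cite{W1} gained a power of $\log\log n$ in the lower bound on its expectation. Bohman \cite{B} found the order of magnitude for triangles, and Bohman and Keevash \cite{BK} extended his lower bound to every strictly $2$-balanced $H$. A recent preprint of He \cite{He} gives a matching upper bound on the maximum degree.

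\subsection{Results I: minimum degree}

Our main purpose is a simple proof of the following result, which is \cite[Theorem 1.1]{BK}.

\begin{theo}\label{main}
For every strictly $2$-balanced $H$ there is $c>0$ such that, with high probability, every vertex of the final graph of the $H$-free process has degree at least
\[ cn^{1-(v_H-2)/(e_H-1)}(\log n)^{1/(e_H-1)}. \]
Consequently $\mathrm{ex}(n,H)=\Omega\big(n^{2-(v_H-2)/(e_H-1)}(\log n)^{1/(e_H-1)}\big)$.
\end{theo}

The original proof applies the differential equations method to a large family of extension counts. The simplest later analysis for general $H$ that we know is by Bennett and Bohman \cite{BB}. It is set in general hypergraphs and bounds the number of steps. It follows the partial copies of $H$ at every stage of completion, with a system of error functions, and it controls two further families of codegree variables as the process runs.

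Our proof deals with all overlaps between copies of $H$ before the process starts, by a first moment argument in a binomial random graph. After that we follow only the rate at which each edge ceases to be open. We compare this rate with binomial variables directly, so we never compute its expected change, which is the step that brings in the other variables. The only tools are the inequalities of Markov, Chernoff and Janson.

Several ingredients have precedents. The predicted trajectory is that of \cite{B,BK}. Wolfovitz \cite{W2}, building on a branching process argument of Spencer, exposes a sparse random set of candidate pairs in each round of a semi-random analysis of the triangle-free process. Keevash \cite{K} compares removal processes on a fixed sparse host with an independent tree model. The Tur\'an bound alone, with no information about the process, can be deduced from results on independent sets in uncrowded hypergraphs; see Mubayi \cite{M} and Ferber, McKinley and Samotij \cite[Appendix A]{FMS}. Finally, our coupling is an elementary form of Meyer's theorem that counting processes without simultaneous jumps can be driven by independent Poisson processes (see \cite{BN}). Our contribution is to use this coupling on the neighbourhood of one edge, over the whole time interval, in place of the system of differential equations.

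\subsection{Results II: extension variables}

In \cite{BK}, Theorem \ref{main} is deduced from a more detailed description of the process. Our proof bypasses that description, but as it is of independent use we give a short proof of it too. Write
\[ k=e_H-1,\qquad p=n^{-(v_H-2)/k},\qquad S_F=n^{v_F}p^{e_F},\qquad S_{A,F}=S_F/S_{F[A]}. \]
Let $J$ be a spanning subgraph of a graph $F$, let $A$ be an independent set of $F$, and let $\phi:A\to[n]$ be injective. The variable $X_{\phi,J,F}$ counts the injections $V_F\to[n]$ that extend $\phi$, send the edges of $J$ to accepted edges, and send the other edges of $F$ to open pairs. As in \cite{BK}, it is \emph{trackable} if either
\begin{itemize}
\item[(a)] $F$ is $H$-free and $S_{A,F[B]}>1$ whenever $A\subsetneq B\subseteq V_F$; or
\item[(b)] $J\ne F$, $S_{A,F}=1$, $S_{A,F[B]}>1$ whenever $A\subsetneq B\subsetneq V_F$, and $F$ is $H$-free even after adding the pairs in $A$ that $\phi$ sends to accepted edges.
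\end{itemize}
The following is \cite[Theorem 1.4]{BK}, with a slightly smaller error term.

\begin{theo}\label{track}
For every $V$ there is $c>0$ such that the following holds with high probability. The process reaches every step $i\le cpn^2(\log n)^{1/k}$, and at each such step, with $s=i/(pn^2)$, every trackable variable with $v_F\le V$ satisfies
\[ X_{\phi,J,F}=\Big((2s)^{e_J}\exp\Big(-(e_F-e_J)\frac{2e_H}{\aut(H)}(2s)^k\Big)\pm n^{-1/(2e_H)}\Big)S_{A,J}. \]
\end{theo}

\subsection{Organisation of the paper}

Section \ref{sec:traj} sets up the process in continuous time and explains its expected behaviour. Section \ref{sec:host} describes the sparse host graph, Section \ref{sec:clocks} gives the coupling, and Section \ref{sec:proof} completes the proof of Theorem \ref{main}. Section \ref{sec:ext}, which is not needed for that proof, establishes Theorem \ref{track}.

\subsection{Terminology and notation}

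We write $a=b\pm c$ for $|a-b|\le c$, assume that $n$ is large, and put $\kappa=n^{-1/k}$. A \emph{copy} always means a copy of $H$. The number of copies in $K_n$ through a given pair is
\[ D=(1+O(1/n))\frac{2e_H}{\aut(H)}n^{v_H-2}=\Theta(p^{-k}). \]
We use two standard inequalities (see \cite[Theorems 2.1 and 2.14]{JLR}). Chernoff's inequality says that a binomial variable $Z$ with mean $\nu$ satisfies $\mathbb P(|Z-\nu|\ge z)\le2\exp(-z^2/(2\nu+z))$. For Janson's inequality, let $Z$ count the members of a family of sets that lie in a binomial random set, let $\nu=\mathbb EZ$, and let $\Delta$ be the expected number of ordered pairs of distinct intersecting members that both lie in it. Then $\mathbb P(Z\le\nu-z)\le\exp(-z^2/(2\nu+2\Delta))$.

\section{The predicted trajectory}\label{sec:traj}

We can generate the process by giving the pairs independent uniform labels in $[0,1]$, scanning them in increasing order, and accepting each pair that is open when scanned. Set
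\[ \eps=1/(8k^2),\qquad \rho=pn^\eps,\qquad d=D\rho^k=\Theta(n^{k\eps}), \]
and let $\Gamma\sim G(n,\rho)$ consist of the pairs with label at most $\rho$. These are scanned first, and given $\Gamma$ their order is uniformly random. So for Theorem \ref{main} it is enough to consider the process in which only edges of $\Gamma$ may be accepted.

For a small constant $\mu>0$ and $0\le t\le1$, define
\begin{equation}\label{par}
\begin{gathered}
L=\mu\log n,\qquad \theta=(L/d)^{1/k},\qquad q(t)=\exp(-Lt^k),\\
\lambda(t)=\theta/q(t),\qquad h(t)=-q'(t)/q(t)=kLt^{k-1}.
\end{gathered}
\end{equation}
We run the process in continuous time, accepting each open edge of $\Gamma$ at rate $\lambda(t)$, and write $G(t)$ for the graph at time $t$. All open edges have the same rate, so each accepted edge is still uniformly chosen. It therefore suffices to bound the minimum degree of $G(1)$.

For an open edge $f$, let $C_f(t)$ consist of $f$ and the open edges whose acceptance would close $f$. Thus $f$ ceases to be open at rate
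\[ h_f(t)=\lambda(t)|C_f(t)|. \]
These rates are the only variables we follow, and we will show that they stay near $h(t)$.

To motivate this, suppose that each edge is open at time $t$ with probability $q(t)$. Then it has been accepted with probability $\int_0^t\lambda q=\theta t$. An edge $f$ lies in about $d$ copies, and a copy contributes to $C_f$ when one of its other $k$ edges is open and the rest are accepted. If edges behaved independently, $h_f(t)$ would be about
\begin{equation}\label{fixed}
\lambda(t)\cdot d\cdot k(\theta t)^{k-1}q(t)=h(t),
\end{equation}
which is exactly the rate that gives survival probability $q(t)$.

\section{Strictly balanced graphs and the host graph}\label{sec:host}

In this section we show that, apart from boundedly many exceptions, the copies near each edge of $\Gamma$ are arranged as a tree. We start with some standard consequences of the assumption on $H$.

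\begin{lemma}\label{bal}
The graph $H$ has minimum degree at least $2$, and $np\ge n^{1/k}$. Also $S_H=S_{K_2}$, and $S_H\le\kappa S_K$ for every proper subgraph $K$ of $H$ with $v_K\ge3$.
\end{lemma}

\begin{proof}
If the edges of $H$ formed a matching then $k/(v_H-2)\le1/2$, a ratio already attained by two of its edges. So $H$ properly contains a path with two edges, whence $k>v_H-2$ and $np\ge n^{1/k}$. Either $H$ is a triangle, or $v_H\ge4$ and deleting a vertex of degree at most $1$ would increase the ratio. Hence there is no such vertex. Finally, $S_H=pn^2$, and strict $2$-balance says that $S_H/S_K<1$. This quotient is an integer power of $\kappa$.
\end{proof}

\begin{lemma}\label{host}
With high probability $\Gamma$ has minimum degree at least $\rho n/2$, and for every edge $e$ of $\Gamma$ there is a family $\K_e$, consisting of all but $O(1)$ of the copies in $\Gamma$ through $e$, with the following properties.
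\begin{itemize}
\item[(i)] The edge sets $K-e$, for $K\in\K_e$, are pairwise disjoint. We denote their union by $N_e$.
\item[(ii)] For $f\in N_e$, let $B_e(f)$ consist of $f$ and the edges of all copies in $\Gamma$ that contain $f$ but not $e$. These sets are pairwise disjoint.
\item[(iii)] $|\K_e|=d\pm3d^{2/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
The degree bound follows from Chernoff's inequality. Give each graph $F$ the \emph{weight} $n^{v_F}\rho^{e_F}=S_Fn^{\eps e_F}$. By Markov's inequality, with high probability $\Gamma$ has no subgraph of weight at most $1/n$ on at most $2+24kv_H$ vertices. We assume this.

Suppose a copy $K$ shares an edge with a graph $F$. Say that $K$ is \emph{tangled} with $F$ if $K\not\subseteq F$ and they share at least three vertices. We have $S_{F\cup K}/S_F=S_H/S_{F\cap K}$. So by Lemma \ref{bal}, adding $K$ to $F$ multiplies the weight by at most $n^{k\eps}$, and by at most $\kappa n^{k\eps}$ if $K$ is tangled with $F$.

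A \emph{chain} over $F$ is a sequence $K_1,\dots,K_\ell$ of at most four copies in $\Gamma$ in which each $K_j$ shares an edge with $F_{j-1}=F\cup K_1\cup\dots\cup K_{j-1}$. Start with $F=e$. As long as there is a chain in which some $K_j$ is tangled with $F_{j-1}$, replace $F$ by $F_\ell$. The weight starts below $n^2$, and each round multiplies it by at most $\kappa n^{4k\eps}=n^{-1/(2k)}$. So we stop after fewer than $6k$ rounds, with $F$ of bounded size. Let $\K_e$ consist of the copies in $\Gamma$ through $e$ that are not contained in $F$.

\medskip\noindent\textbf{Claim.} In a chain over $F$ of distinct copies, none contained in $F$, each $K_j\cap F_{j-1}$ is just one edge with its two ends.

\medskip
Consider the first $j$ for which this fails. As $K_j$ is not tangled with $F_{j-1}$, it is contained in $F_{j-1}$. Take the least $i$ with $K_j\subseteq F_i$, so that $1\le i<j$. Since $K_j\ne K_i$, some edge $f$ of $K_j$ is not in $K_i$, and so is in $F_{i-1}$. Now $K_1,\dots,K_{i-1},K_j$ is a chain, so $K_j$ is not tangled with $F_{i-1}$, and $f$ is their only common edge. Hence all other edges of $K_j$ lie in $K_i$. As $H$ has minimum degree at least $2$, both ends of $f$ lie in $K_i\cap F_{i-1}$. But this graph is a single edge, which must then be $f$. This contradicts $f\notin K_i$ and proves the claim.

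Chains of length two give (i). Chains of length one show that no edge of $N_e$ lies in $F$, so no copy through such an edge is contained in $F$. For (ii), take distinct $f,f'\in N_e$, lying in $K,K'\in\K_e$; we omit $K'$ from the chains below if $K'=K$. If $M$ is a copy containing $f$ but not $e$, then the chain $K,K',M$ shows that $f'\notin M$. Likewise $f\notin M'$ for any copy $M'$ containing $f'$ but not $e$. The chain $K,K',M,M'$ now shows that $M$ and $M'$ have no common edge.

For (iii), fix a pair $e$ and consider the copies $K$ through $e$ with $K-e\subseteq\Gamma$. Their expected number is $d$. Two copies through $e$ with another common edge are tangled, so Janson's inequality applies with $\Delta=O(\kappa n^{2k\eps})=o(1)$. Thus there are at least $d-d^{2/3}$ such copies, except with probability $\exp(-\Omega(d^{1/3}))$. For the upper bound let $r=\lceil d^{2/3}\rceil$. The expected number of $r$-tuples of such copies with the sets $K-e$ pairwise disjoint is at most $d^r$. If $|\K_e|\ge d+2r$ then by (i) there are at least $(d+r)^r$ of these tuples, which has probability at most $(1+r/d)^{-r}=\exp(-\Omega(d^{1/3}))$. A union bound over $e$ completes the proof.
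\end{proof}

\section{Independent clocks}\label{sec:clocks}

Now fix $\Gamma$ as in Lemma \ref{host}. In this section we show that the edges of $N_e$ behave almost independently for as long as their rates are close to $h$. Take $\mu=\eps/(15k^2)$ and define the error function
\[ \eta(t)=\theta^{1/3}\exp(4k^2Lt),\qquad\text{so that}\qquad \eta'=4k^2L\eta. \]
Since $\theta=n^{-\eps+o(1)}$ and $\lambda\le\theta n^\mu$, uniformly on $[0,1]$ we have
\begin{equation}\label{small}
\eta\le n^{-\eps/15+o(1)},\qquad \sqrt\lambda\log^2n=o(\eta),\qquad d^{-1/3}=o(\eta).
\end{equation}
Let $\tau$ be the infimum of the times $t\in[0,1]$ at which some open edge $f$ has $|h_f(t)-h(t)|>\eta'(t)/2$, with $\tau=\infty$ if there are none.

First we describe a model for a single edge. Let $\Pi$ be a Poisson process of intensity $1$ on $[0,1]\times[0,\infty)$, and let $u\ge\lambda$ be a function on $[0,1]$. The edge is open until the earliest point $(t,y)$ of $\Pi$ with $y<u(t)$. It then becomes accepted if $y<\lambda(t)$, and closed otherwise. This rule is monotone: an edge that is open at time $t$, or accepted by time $t$, has the same state if $u$ is lowered while remaining at least $\lambda$.

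The \emph{harsh} model takes $u=h+\eta'$ and the \emph{mild} model takes $u=\max(h-\eta',\lambda)$. As $\lambda\le\eta'$, both have $u\ge\lambda$ and $|u-h|\le\eta'$. So in both models
\begin{equation}\label{model}
\begin{aligned}
\mathbb P(\text{open at time }t)&=\exp\Big(-\int_0^tu\Big)=q(t)\exp(\pm\eta(t)),\\
\mathbb P(\text{accepted by time }t)&=\int_0^t\lambda q\exp(\pm\eta)=\theta t\exp(\pm\eta(t)).
\end{aligned}
\end{equation}

\begin{lemma}[Coupling]\label{couple}
Fix an edge $e$ of $\Gamma$. The process can be constructed together with independent Poisson processes $\Pi_f$, $f\in N_e$, each defining a harsh and a mild model of $f$, so that the following holds. If $t\le\min(\tau,1)$ and $e\notin G(t)$, then at time $t$, for every $f\in N_e$,
\[ f\text{ is open in the harsh model}\ \Rightarrow\ f\text{ is open}\ \Rightarrow\ f\text{ is open in the mild model}, \]
and the same implications hold with `accepted' in place of `open'.
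\end{lemma}

\begin{proof}
Suppose $e\notin G(t)$ and $f\in N_e$ is open. If $g\in C_f\setminus\{e,f\}$ then $G(t)+f+g$ contains a copy through $f$ and $g$, and this copy does not contain $e$. Hence $C_f\setminus\{e\}\subseteq B_e(f)$. By Lemma \ref{host}(ii), the sets $C_f\setminus\{e\}$ for open $f\in N_e$ are pairwise disjoint.

The points of $\Pi_f$ in the strips $j\lambda(t)\le y<(j+1)\lambda(t)$, for $j=0,1,\dots$, form independent clocks that ring at rate $\lambda(t)$. We also give each edge of $\Gamma$ an independent private clock of this rate. While $e$ is not accepted, for each open $f\in N_e$ we assign the lowest $|C_f\setminus\{e\}|$ strips of $\Pi_f$ to the members of $C_f\setminus\{e\}$, with $f$ lowest and the others in a fixed order. Every other open edge uses its private clock, as do all open edges once $e$ is accepted. When a clock in use rings, we accept its edge and update the assignment. By disjointness, each open edge has exactly one clock at any time, and different edges have different clocks. The assignment depends only on the current graph, so by the strong Markov property this constructs our process.

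As long as $e$ is not accepted, each $f\in N_e$ follows the single-edge rule for $\Pi_f$ with $u(t)=\lambda(t)|C_f(t-)\setminus\{e\}|$. This function is at least $\lambda$, and up to time $\tau$ it is within $\eta'/2+\lambda\le\eta'$ of $h$. So while $f$ is open it lies between the functions of the two models, and the lemma follows by monotonicity.
\end{proof}

The coupling depends on $e$. This does no harm, as we use it only to bound, for one $e$ at a time, the probability of an event defined by the process itself.

\section{Verifying the trajectory}\label{sec:proof}

We now make the calculation (\ref{fixed}) rigorous. An error of $\eta'$ in the rates gives only a relative error of about $\eta$ in (\ref{model}), and we chose $\eta$ so that this leads back to an error smaller than $\eta'/2$ in the rates.

\begin{lemma}\label{rates}
With high probability $\tau=\infty$.
\end{lemma}

\begin{proof}
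If $\tau\le1$ then, by right-continuity, some edge $e$ is open at time $\tau$ and has
\begin{equation}\label{fail}
|h_e(\tau)-h(\tau)|\ge\eta'(\tau)/2=2k^2L\eta(\tau).
\end{equation}
It suffices to show that this has probability $o(n^{-2})$ for each fixed $e$.

Let $Y(t)$ count the copies $K\in\K_e$ for which $K-e$ has one open edge and $k-1$ accepted edges. By Lemma \ref{host}, $|C_e(t)|=Y(t)+O(1)$ while $e$ is open. Apply Lemma \ref{couple}, and let $Y^-(t)$ and $Y^+(t)$ be the corresponding counts in the harsh and mild models. If $\tau\le1$ and $e$ is open at time $\tau$, then
\[ Y^-(\tau)\le Y(\tau)\le Y^+(\tau). \]
For fixed $t$, each of $Y^\pm(t)$ is binomial, as the sets $K-e$ are disjoint. By (\ref{model}), (\ref{fixed}), Lemma \ref{host}(iii) and (\ref{small}),
\[ \lambda\,\mathbb EY^\pm(t)=\frac{|\K_e|}{d}\,h\exp(\pm k\eta)=h\pm(1+o(1))k^2L\eta. \]
In particular the means are $O(L/\lambda)$, so by Chernoff's inequality each $Y^\pm(t)$ is within $\lambda^{-1/2}\log^2n$ of its mean with probability $1-n^{-\omega(1)}$. Using (\ref{small}) again, with this probability
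\begin{equation}\label{est}
\lambda(t)Y^\pm(t)=h(t)\pm(1+o(1))k^2L\eta(t)
\end{equation}
at every multiple $t$ of $1/n$ in $[0,1]$.

Between two consecutive multiples, the $O(d)$ edges of $N_e$ change state independently in either model, each with probability $O(L/n)$. The probability of ten changes in any one of these $n$ intervals is at most $n\cdot O(dL/n)^{10}=o(n^{-2})$. Also $h$, $\log\lambda$ and $\log\eta$ vary by $O(L/n)$ on each interval. So with probability $1-o(n^{-2})$ the estimate (\ref{est}) holds for all $t\in[0,1]$. Since $h_e=\lambda Y+O(\lambda)$, this rules out (\ref{fail}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e$ be an edge of $\Gamma$ and $x$ an end of $e$. Every $K\in\K_e$ has another edge at $x$, so $N_e$ contains at least $(1-o(1))d$ edges at $x$. In the harsh model these are accepted by time $1$ independently, each with probability $(1+o(1))\theta$. As $\theta d\ge d^{1/2}$, at least $\theta d/2$ of them are accepted, with probability $1-n^{-\omega(1)}$. By Lemmas \ref{couple} and \ref{rates} and a union bound, with high probability the following holds: for every edge $e$ of $\Gamma$ not in $G(1)$ and each end $x$ of $e$, the set $N_e$ contains at least $\theta d/2$ edges of $G(1)$ at $x$.

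On the other hand, an edge of $\Gamma$ lies in at most $2d$ copies, and so belongs to $N_e$ for at most $2kd$ edges $e$. Double counting at any vertex $x$ gives
\[ \big(\deg_\Gamma(x)-\deg_{G(1)}(x)\big)\,\theta d/2\le2kd\,\deg_{G(1)}(x). \]
As $\deg_\Gamma(x)\ge\rho n/2$, we conclude that
\[ \deg_{G(1)}(x)\ge\frac{\theta\rho n}{10k}=\frac n{10k}\Big(\frac LD\Big)^{1/k}=\Omega\big(np(\log n)^{1/k}\big). \]
This is the required degree bound. The Tur\'an bound follows because $G(1)$ is $H$-free.
\end{proof}

\section{Extension variables}\label{sec:ext}

Theorem \ref{track} asks for more precision than a sparse host provides, so here we work in $K_n$ and use martingales, following the general strategy of \cite{BK}. Two things shorten the argument. One overlap lemma replaces their boundedness lemma and three fidelity lemmas, and a normalisation reduces the error analysis to Gronwall's inequality.

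We use the definitions of Section \ref{sec:traj} with $\Gamma=K_n$ and $d=D$. We may assume $V\ge v_H$, and we take $\mu$ small in terms of $H$ and $V$. We write $\Ot(z)$ for a quantity of absolute value at most $n^{C\mu}z$, where $C$ depends only on $H$ and $V$. Thus $\exp(O(L))$, $\lambda/p$, $\theta/p$ and $p/\theta$ are all $\Ot(1)$.

We consider only variables with $v_F\le V$, and ignore the trivial case $A=V_F$. Given a trackable $X=X_{\phi,J,F}$, write $S=S_{A,J}$. In both (a) and (b) we have $S_{A,J[B]}>1$ for $A\subsetneq B\subseteq V_F$, and so
\begin{equation}\label{dense}
S_{B,J}\le\kappa S\qquad\text{for }A\subsetneq B\subseteq V_F.
\end{equation}

\subsection{Overlaps}

We begin with a standard moment bound, which is also used in \cite[Lemma 2.3]{He}.

\begin{lemma}\label{crude}
With high probability the following holds for all graphs $W$ on at most $2V+2$ vertices and all $R\subseteq V_W$. Every injection $R\to[n]$ has $\Ot(\max_{R\subseteq B\subseteq V_W}S_{B,W})$ injective extensions to $V_W$ that send all edges of $W$ not inside $R$ to edges of $G(1)$.
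\end{lemma}

\begin{proof}
Run the process with one clock per pair. The pairs whose clocks ring by time $1$ form a binomial random graph of density at most $pn^{2\mu}$ that contains $G(1)$. Let $Z$ count the extensions in this graph, and let $z$ be $n^{2\mu e_W}$ times the maximum in the statement. Expand $\mathbb EZ^j$ as a sum over $j$-tuples of extensions, chosen one at a time. If $B$ is the set of vertices that the next extension sends to roots or to vertices already used, then it has $O_j(n^{v_W-|B|})$ choices and needs at least $e_W-e_{W[B]}$ new edges. Hence $\mathbb EZ^j=O_j(z^j)$, and $\mathbb P(Z>n^\mu z)=O_j(n^{-\mu j})$. A large constant $j$ allows a union bound.
\end{proof}

Call a copy $K$ a \emph{witness} for two distinct pairs $f,g$ if it contains both and all its other edges are accepted. The next proof uses the density argument of \cite[Section 8]{BK}.

\begin{lemma}[Overlaps]\label{overlap}
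Suppose that the current graph satisfies the bounds of Lemma \ref{crude}, that $X$ is trackable, and that $g_0$ is any pair. Then all but $\Ot(\kappa S)$ of the maps $\psi$ counted by $X$ have the following properties.
\begin{itemize}
\item[(i)] $g_0\notin\psi(E_F)$.
\item[(ii)] If $K$ is a witness for some $f\in\psi(E_F)$ and $g\in\psi(E_F)\cup\{g_0\}$, then $X$ is of type (b), $g=g_0\subseteq\phi(A)$, and $K\subseteq\psi(F)+g_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{crude} and (\ref{dense}), only $\Ot(\kappa S)$ maps send a vertex outside $A$ to an end of $g_0$. We discard these. The others satisfy (i), as $A$ is independent.

Take a remaining $\psi$ and a witness $K$ for $f,g$ as in (ii), and identify $F$ with its image. Let $R=A\cup g_0$, and let $W$ be the graph on $V_F\cup V_K\cup R$ with edge set $E_J\cup(E_K\setminus\{f,g\})$. All its edges are accepted. There are $O(1)$ isomorphism types of such configurations. By Lemma \ref{crude}, the types with $S_{B,W}<S$ (and hence $S_{B,W}\le\kappa S$) for all $B\supseteq R$ account for $\Ot(\kappa S)$ maps. So it suffices to deduce the conclusion of (ii) when $S_{B,W}\ge S$ for some $B\supseteq R$.

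We have
\[ S_{B,W}=S_{B,W[B\cup V_F]}\cdot S_{B\cup V_F,W}. \]
The first factor is at most $S_{B\cap V_F,J}\le S$. The second equals $S_K/S_{K[B']}$, where $B'=V_K\cap(B\cup V_F)$. As $B'$ contains $f$ and $g$, Lemma \ref{bal} shows that this factor is less than $1$ unless $B'=V_K$. So equality holds throughout. This means that $V_W=B\cup V_F$, that $B\cap V_F=A$, and that every edge of $W$ meeting $V_F\setminus A$ lies in $J$.

Let $U=V_K\cap(V_F\setminus A)$. This set contains an end of $f$ and no end of $g_0$, and we have just shown that every edge of $K$ meeting $U$ lies in $F$. As $F$ is $H$-free, $K-U$ has an edge. Thus Lemma \ref{bal} gives
\[ S_{A,F[A\cup U]}\le S_K/S_{K-U}\le1. \]
Trackability now forces type (b) and equality, so $K-U$ is a single edge $xy$. Both $x$ and $y$ have neighbours in $U$, so they lie in $A$, and $K\subseteq F+xy$. By (b), $xy$ is not accepted, so it is $f$ or $g$. As it is not an edge of $F$, we have $xy=g=g_0$.
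\end{proof}

For an open pair $f$, let $Y_f$ count the pairs $(K,g)$ in which $g$ is open and $K$ is a witness for $f,g$. Then $\aut(H)Y_f$ is the sum of the $2k(k+1)$ variables in which $F$ is $H$ less an edge, $A$ is the pair of ends of that edge, $\phi(A)=f$, and $J$ is $F$ less an edge. By Lemma \ref{bal} these are trackable of type (b), with $S=1/p\ge1/\kappa$.

Apply Lemma \ref{overlap} to them. Taking $g_0=f$ shows that $g$ determines $K$ for all but $\Ot(\kappa/p)$ of the pairs $(K,g)$. Taking $g_0$ to be an open pair $f'\ne f$ shows that only $\Ot(\kappa/p)$ of them have $g\in C_{f'}$. Therefore
\begin{equation}\label{close}
|C_f|=Y_f+\Ot(\kappa/p),\qquad |C_f\cap C_{f'}|=\Ot(\kappa/p).
\end{equation}

\subsection{Concentration}

We use Freedman's inequality in continuous time \cite[Lemma 2.1]{vdG}: if a martingale $M$ starts at $0$, has jumps of size at most $\beta$, and has predictable quadratic variation at most $v$, then $\mathbb P(\sup|M|\ge z)\le2\exp(-z^2/(2v+2\beta z))$.

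\begin{proof}[Proof of Theorem \ref{track}]
For each variable $X$ that is initially trackable, write $a=e_J$ and $b=e_F-e_J$, and set
\[ \xi(t)=\xi_J(t)=\frac{X(t)}{n^{v_F-|A|}\theta^aq(t)^b}. \]
The denominator is within a factor $\Ot(1)$ of $S$. Trackability can be lost only by accepting a pair inside $\phi(A)$, and is never regained. If this happens, we freeze $\xi$ at its value just beforehand.

Let $\mathcal E(t)$ be the maximum of $|\xi(t)-t^a|$ over the variables trackable at time $t$, so that $\mathcal E(0)=O(1/n)$. We stop the process as soon as $\mathcal E\ge1$ or the current graph violates the bounds of Lemma \ref{crude}. Until then every trackable $X$ is $\Ot(S)$. Also, $\lambda Y_f$ is $(1+O(1/n))kL$ times the average of the normalised variables that make up $Y_f$, and these have $a=k-1$. So (\ref{close}) gives
\begin{equation}\label{haz}
h_f=h+O(L\mathcal E)+\Ot(\kappa).
\end{equation}

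We compute the drift of $\xi$ while $X$ is trackable. A map $\psi$ is gained when, for some edge $j$ of $J$, it is counted by the trackable variable $X_{\phi,J-j,F}$, and $\psi(j)$ is accepted without closing another pair of $\psi(E_F)$. By Lemma \ref{overlap}, the last condition excludes only $\Ot(\kappa S/p)$ maps. Thus gains contribute $\sum_j\xi_{J-j}+\Ot(\kappa)$ to the drift.

A map is lost when we accept a member of $C_f$ for one of its $b$ open pairs $f$. By (\ref{close}) and (\ref{haz}), this happens at rate $bh+O(L\mathcal E)+\Ot(\kappa)$. Omitting the $O(1)$ pairs that would freeze $\xi$ changes this rate by only $O(\lambda)=\Ot(\kappa)$. The resulting main term $-bh\xi$ cancels the term $bh\xi$ from differentiating $q^{-b}$. Hence the drift of $\xi$ is
\[ at^{a-1}+O(L\mathcal E)+\Ot(\kappa). \]

Next we bound the jump caused by accepting a pair $g_0$ that does not freeze $\xi$. Every map that is lost violates (i) or (ii) of Lemma \ref{overlap}, since the conclusion of (ii) would make $X$ untrackable. Every map that is gained sends some edge $j$ of $J$ to $g_0$, and there are $\Ot(\kappa S)$ of these by (\ref{dense}) and Lemma \ref{crude} with $R=A\cup j$. So $\xi$ has jumps of size $\Ot(\kappa)$. Maps are gained and lost at total rate $\Ot(S)$, so the martingale part of $\xi$ has predictable quadratic variation $\Ot(\kappa)$ on $[0,1]$.

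There are polynomially many variables, so by Freedman's inequality, with high probability all these martingales remain $\Ot(\sqrt\kappa)$. Up to and including the stopping time we then have
\[ \mathcal E(t)\le\Ot(\sqrt\kappa)+O(L)\int_0^t\mathcal E. \]
Gronwall's inequality gives $\mathcal E(t)\le\Ot(\sqrt\kappa)\exp(O(L))=\Ot(\sqrt\kappa)=o(1)$. With Lemma \ref{crude}, it follows that with high probability we never stop, and this bound holds on $[0,1]$.

It remains to convert time into steps. Let $i=spn^2$ be the number of edges at time $t$. The variable with $F=J=K_2$ and $A=\emptyset$ equals $2i$, so $t^*=2sp/\theta$ satisfies $t^*=t+\Ot(\sqrt\kappa)$. In particular, the process makes at least $\theta n^2/3=\Omega(pn^2(\log n)^{1/k})$ steps by time $1$. The function $t^aq(t)^b$ has derivative $O(L)$ on $[0,2]$, so
\[ X=n^{v_F-|A|}(\theta t^*)^aq(t^*)^b+\Ot(\sqrt\kappa S)
=\Big((2s)^a\exp\big(-bDp^k(2s)^k\big)+\Ot(\sqrt\kappa)\Big)S. \]
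Finally, $Dp^k=2e_H/\aut(H)+O(1/n)$ and $\sqrt\kappa=n^{-1/(2e_H-2)}$. For small $\mu$ the total error is therefore at most $n^{-1/(2e_H)}S$, as required.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{main} shows where the logarithmic factor comes from. Errors start polynomially small and are amplified by $\exp(O(L))$, so $L$ can be a small multiple of $\log n$, and the density reached is $(L/D)^{1/k}$. We have not tried to optimise the constants.

We have also not considered the bounds on independence numbers that give the Ramsey estimates in \cite{BK}. These need a union bound over very many vertex sets, and it would be interesting to know whether the coupling simplifies them as well.

\end{document}
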